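\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremNN}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TP}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\oX}{\overline{X}}
\newcommand{\init}{\operatorname{in}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ind}{\operatorname{index}}

\title{Geometric tropicalization without resolution of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
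We give a short proof of Cueto's theorem that a compactification with combinatorial normal crossing boundary determines a tropical variety together with its multiplicities. The proof counts one finite set of valuations on two explicit birational models. It uses neither resolution of singularities nor the simple normal crossing case. As a result, the theorem holds in every characteristic, and without smoothness or $\QQ$-factoriality assumptions.
\end{abstract}

\maketitle

\section{Introduction}

Tropical geometry attaches to a subvariety $X$ of an algebraic torus a weighted polyhedral fan $\cT X$. For a hypersurface, this fan determines the Newton polytope of the defining equation up to translation. Methods that find $\cT X$ without knowing the equations of $X$ are therefore useful in elimination and implicitization~\cite{ST, STY}.

One such method is the \emph{geometric tropicalization} of Hacking, Keel and Tevelev~\cite[\S 2]{HKT}; see~\cite[\S 6.5]{MS} for a textbook account. Each boundary divisor of a compactification $\oX$ gives a lattice vector, which lists the orders of vanishing of the torus coordinates. Each set of boundary divisors with a common point then gives a cone. If the boundary has simple normal crossings (snc), the union of these cones is $\cT X$. Sturmfels and Tevelev conjectured that transversality is superfluous, and that the divisors need only meet in the expected codimension~\cite{ST}. This is the \emph{combinatorial normal crossing} (cnc) condition. They settled the case of surfaces. Cueto proved the conjecture in all dimensions and found the multiplicities, assuming that $X$ is smooth, $\oX$ is $\QQ$-factorial and the characteristic is zero~\cite[Theorems 2.5 and 2.8]{Cueto}. We reprove her result in the following form, made precise in Theorem~\ref{thm:main}.

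\begin{theoremNN}
Let $X\subset \TP^r$ be a closed subvariety and let $\oX$ be a normal compactification with cnc boundary. Then $\cT X$ is the union of the cones given by the boundary complex. Each top-dimensional cone contributes to the tropical multiplicity the intersection number of its divisors times a lattice index.
\end{theoremNN}

The argument in~\cite{Cueto} is the only earlier one we know for cnc pairs of arbitrary dimension. It first obtains the multiplicities for snc pairs from the theorem of~\cite{HKT}, tropical compactifications~\cite{Tev} and the push-forward formula of~\cite{ST}. It then resolves a cnc pair by Hironaka's theorem, and compares the two weighted complexes by a wall-crossing computation. Related multiplicity formulas were later found by Gubler, Rabinoff and Werner for strictly semistable pairs~\cite[Theorem 8.4]{GRW} and by Gross for toroidal embeddings~\cite[Theorem 4.10]{Gross}. Both rely on a local toric structure, which a cnc pair need not have.

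Our proof uses none of these results. We fix a vector $w$ and consider the discrete valuations of $k(X)$ that point in the direction $w$. The initial ideal at $w$ detects them on the closure of $X$ in $\mathbb{A}^1\times \TP^{r-1}$. The boundary detects them on a chart of a single blow-up of $\oX$ for each cone containing $w$. Comparing the two descriptions gives the support of $\cT X$, and counting gives the multiplicities.

The ingredients have precedents. Lemma~\ref{lm:center} is the easy inclusion of~\cite{HKT}, as recorded in~\cite[Remark 2.7]{ST}. Lemma~\ref{lm:Z}(a) follows~\cite[Lemma 2.2]{Tev} and the proof of~\cite[Theorem 2.4]{ST}. The idea of splitting a tropical multiplicity into contributions of valuations appears in the analytic setting in~\cite{BPR, GRW}. Computing an intersection multiplicity on a blow-up is classical; see~\cite{Ram} and~\cite[\S 4.3]{Fulton}. Our contribution is the direct comparison of the two counts, and we prove all four lemmas that it needs.

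Section~\ref{sec:geom} contains the proof. In Section~\ref{sec:impl} we observe that the same argument gives the formula for tropical implicitization.

\section{Geometric tropicalization}\label{sec:geom}

In this section, we recall the standard facts that we use, state the theorem, and prove it.

\begin{notation}
We work over any field $k$, and varieties are integral. The torus $\TP^r$ has coordinates $x_1,\dots,x_r$, and we freely make monomial changes of coordinates. We fix a closed subvariety $X\subset\TP^r$ of dimension $s\geq 1$, with ideal $I_X$. A \emph{valuation} is a surjective discrete valuation $\nu\colon k(X)^*\to\ZZ$ that is trivial on $k$. Its residue field is $k(\nu)$. We write
\[
[\nu]=(\nu(x_1),\dots,\nu(x_r))\in\ZZ^r,\qquad \cV_w=\{\nu : [\nu]\in\RR_{>0}\,w\}.
\]
\end{notation}

The tropical variety of $X$ is $\cT X=\{w\in\RR^r: 1\notin\init_w(I_X)\}$, where initial forms collect the terms of least weight. It supports a rational polyhedral fan $\cF$ of pure dimension $s$ such that $\init_w(I_X)$ is constant on the relative interior of each cone; see~\cite{BG} and~\cite[Chapters 2 and 3]{MS}. A point $w\in \cT X$ is \emph{regular} if $\cT X$ coincides with a linear subspace near $w$. Its \emph{multiplicity} $m_w$ is the sum of the multiplicities of the minimal primes of $\init_w(I_X)$, computed over $\overline{k}$. This number is locally constant on the set of regular points; see~\cite[\S 3]{ST} and~\cite[\S 13]{Gubler}. We need nothing else from tropical geometry.

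We also use two facts about divisors from the first two chapters of~\cite{Fulton}.
\begin{enumerate}
\item[(F1)] Let $Y$ be a variety with function field $k(X)$, and let $V\subset Y$ be a prime divisor. The valuations centered at the generic point of $V$ correspond to the prime divisors over $V$ in the normalization of $Y$, so they form a finite nonempty set. Summing over them, we have $\ord_V(g)=\sum_\nu \nu(g)\,[k(\nu):k(V)]$ for all $g\in k(X)^*$ \cite[Example 1.2.3]{Fulton}.
\item[(F2)] Let $g_1,\dots,g_l$ be nonzero regular functions on a variety, whose common zero set has codimension $l$. Intersecting with their divisors one at a time gives a cycle $\dv(g_1)\cdots\dv(g_l)$ on this set. The cycle is independent of the order and commutes with flat pull-back \cite[Proposition 2.3 and Corollary 2.4.2]{Fulton}.
\end{enumerate}

\begin{definition}
Let $\oX$ be a complete normal variety containing $X$ as a dense open set, whose boundary $\partial\oX=\oX\smallsetminus X$ is a union of prime divisors $D_1,\dots,D_n$. For $I\subset\{1,\dots,n\}$, put
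\[
D_I=\bigcap_{i\in I}D_i,\qquad U_I=\oX\smallsetminus\bigcup_{j\notin I}D_j .
\]
The \emph{boundary complex} $\Delta(\partial\oX)$ consists of the sets $I$ with $D_I\neq\emptyset$, which we call \emph{cells}. We say that $(\oX,\partial\oX)$ is a \emph{cnc pair} if $\dim D_I=s-|I|$ for every cell $I$.
\end{definition}

Let $[D_i]\in\ZZ^r$ be the vector of the valuation $\ord_{D_i}$, and let $C_I=\sum_{i\in I}\RR_{\geq0}[D_i]$. A cell $I$ is \emph{independent} if the vectors $[D_i]$, $i\in I$, are linearly independent. In this case, $\ind(I)$ denotes the index of the lattice that they generate in its saturation in $\ZZ^r$. Since monomials are units on $X$, we have
\begin{equation}\label{eq:div}
\dv(x^\mu)=\sum_{i\in I}\langle\mu,[D_i]\rangle\,D_i\quad\text{on }U_I,\qquad\text{for all }\mu\in\ZZ^r.
\end{equation}

Suppose that a cell $I$ of a cnc pair has $\dim C_I=s$. Then $|I|=s$, the cell is independent, and $D_I$ is a finite subset of $U_I$. By~\eqref{eq:div}, each $D_i$ with $i\in I$ has a multiple that is principal on $U_I$. The intersection number of these $s$ divisors is therefore defined, by (F2) and linearity. It is the usual one when $\oX$ is $\QQ$-factorial.

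\begin{theorem}\label{thm:main}
Let $(\oX,\partial\oX)$ be a cnc pair. Then
\begin{equation}\label{eq:support}
\cT X=\bigcup_{I\in\Delta(\partial\oX)}C_I .
\end{equation}
If $w\in\cT X$ is regular and is not on the relative boundary of an $s$-dimensional cone $C_I$, then
\begin{equation}\label{eq:mult}
m_w=\sum_{I}\,(D_{i_1}\cdots D_{i_s})\,\ind(I),
\end{equation}
where $I=\{i_1,\dots,i_s\}$ runs over the cells with $\dim C_I=s$ and $w\in C_I$.
\end{theorem}

By local constancy, \eqref{eq:mult} determines $m_w$ at every regular point. Excluding the relative boundaries is the usual convention for sums of weighted cones. It is implicit in~\cite{Cueto}, and it is necessary: for $X=\TP^2\subset\mathbb{P}^2$, the point $(1,0)$ has multiplicity one and lies on two cones of weight one.

The proof rests on four lemmas. The first one counts valuations. Given a variety $Y$ with function field $k(X)$ and a regular function $g\neq0$ on $Y$, let $\cV(Y,g)$ be the set of valuations that have a center on $Y$ and satisfy $\nu(g)>0$.

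\begin{lemma}\label{lm:count}
\textup{(a)} The set $\cV(Y,g)$ is nonempty if and only if $g$ has a zero on $Y$.

\textup{(b)} Suppose that $Y$ is closed in a product $B\times\TP^{s-1}$, and that $\dv(g)=\alpha\times\TP^{s-1}$ for a zero-cycle $\alpha\neq0$ on $B$. Then $F=k(\TP^{s-1})$ is a subfield of $k(X)$, and
\[
\deg\alpha=\sum_{\nu\in\cV(Y,g),\ \nu|_{F^*}=0}\nu(g)\,[k(\nu):F].
\]
\end{lemma}

\begin{proof}
(a) The center of any $\nu\in\cV(Y,g)$ is a zero of $g$. Conversely, apply (F1) to a component of the zero set.

(b) The projection $Y\to\TP^{s-1}$ is dominant since $\alpha\ne0$. A valuation in $\cV(Y,g)$ is trivial on $F$ exactly when its center lies over the generic point of $\TP^{s-1}$. The zeros of $g$ over that point are the generic points of the components $V=p\times\TP^{s-1}$ of $\dv(g)$. Multiply the formula in (F1) by $[k(V):F]=[k(p):k]$, and sum over $p$.
\end{proof}

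Our first model comes from the initial ideal. Recall that every primitive lattice vector equals $e_1$ in suitable coordinates.

\begin{lemma}\label{lm:Z}
Let $w=e_1$, and let $Z$ be the closure of $X$ in $\mathbb{A}^1\times\TP^{r-1}$.
\begin{enumerate}
\item[(a)] We have $\cV(Z,x_1)=\cV_w$. This set is nonempty if and only if $w\in\cT X$.
\item[(b)] Suppose that $w$ is in the relative interior of a cone of $\cF$ that spans $\RR^s\times0$. Then $\dv(x_1)=\alpha\times\TP^{s-1}$ on $Z$, where $\TP^{s-1}$ has coordinates $x_2,\dots,x_s$ and $\alpha$ is a zero-cycle of degree $m_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The equality holds because $k[Z]$ is generated by $x_1,x_2^{\pm1},\dots,x_r^{\pm1}$. After multiplication by a power of $x_1$, a nonzero $f\in I_X$ is a polynomial in $x_1$ with nonzero constant term $f(0,x_2,\dots,x_r)$, and this term is $\init_w(f)$. Hence $\init_w(I_X)$ defines the scheme $\TP^1\times Z_0$, where $Z_0=Z\cap\{x_1=0\}$. So $w\in\cT X$ if and only if $x_1$ has a zero on $Z$, and Lemma~\ref{lm:count}(a) applies.

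(b) For all $w'$ in the relative interior of the cone, the ideal $\init_w(I_X)=\init_{w'}(I_X)$ is $w'$-homogeneous. These vectors span $\RR^s\times 0$, so the ideal is generated by Laurent polynomials in $x_{s+1},\dots,x_r$. Thus $Z_0=\TP^{s-1}\times S$ for a scheme $S$, which is finite because $\dim Z_0=s-1$. The cycle $\alpha=[S]$ has degree $m_w$, by the definition of $m_w$.
\end{proof}

We now turn to the boundary. Every valuation $\nu$ has a unique center on the complete variety $\oX$. Let $I(\nu)$ be the cell that indexes the boundary divisors through this center.

\begin{lemma}\label{lm:center}
Every valuation satisfies $[\nu]\in C_{I(\nu)}$.
\end{lemma}

\begin{proof}
Let $\mu\in\ZZ^r$ be nonnegative on $C_{I(\nu)}$. By~\eqref{eq:div} and normality, $x^\mu$ is regular on $U_{I(\nu)}$. This open set contains the center of $\nu$, so $\langle\mu,[\nu]\rangle=\nu(x^\mu)\geq0$. These inequalities define $C_{I(\nu)}$.
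\end{proof}

To build the second model, take a nonempty independent cell, say $I=\{1,\dots,l\}$, and a vector $w=\sum_{i\in I}a_i[D_i]$ with $a_i\in\QQ_{>0}$. For a sufficiently divisible integer $b>0$, we can choose $\mu_1,\dots,\mu_l\in\ZZ^r$ with
\begin{equation}\label{eq:dual}
\langle\mu_i,[D_j]\rangle=d_i\,\delta_{ij}\quad(i,j\in I),\qquad\text{where } d_i=b/a_i .
\end{equation}
Then $\langle\mu_i,w\rangle=b$ for all $i$, and the monomial $f_i=x^{\mu_i}$ is regular on $U_I$ with divisor $d_iD_i$. Let $y_2,\dots,y_l$ be coordinates on $\TP^{l-1}$, put $g_i=f_i-y_if_1$, and define the reduced closed subscheme
\[
Y=\{g_2=\dots=g_l=0\}\subset U_I\times\TP^{l-1}.
\]
It is a chart of the blow-up of the ideal $(f_1,\dots,f_l)$, although we only use its equations.

\begin{lemma}\label{lm:Y}
Let $(\oX,\partial\oX)$ be a cnc pair, and let $I$, $w$ and $Y$ be as above.
\begin{enumerate}
\item[(a)] The scheme $Y$ is a variety with function field $k(X)$, and $f_1$ has a zero on $Y$.
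\item[(b)] We have $\cV(Y,f_1)=\{\nu\in\cV_w: I(\nu)=I\}$.
\item[(c)] If $l=s$, then $\dv(f_1)=\alpha\times\TP^{s-1}$ on $Y$, where $\alpha$ is a zero-cycle of degree $d_1\cdots d_s\,(D_1\cdots D_s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On $Y\cap\{f_1\neq0\}$ no $f_i$ vanishes, so this open set is the graph of the map $(f_2/f_1,\dots,f_l/f_1)\colon X\to\TP^{l-1}$. Its complement in $Y$ is $(D_I\cap U_I)\times\TP^{l-1}$. By the cnc condition, $D_I$ has dimension $s-l$ and $D_I\smallsetminus U_I$ has smaller dimension. So the complement is nonempty, of dimension $s-1$. By Krull's theorem, every component of $Y$ has dimension at least $s$. Hence the graph is dense in $Y$.

(b) Since $Y$ is closed in $U_I\times\TP^{l-1}$ and $y_i=f_i/f_1$ in $k(X)$, a valuation $\nu$ lies in $\cV(Y,f_1)$ if and only if
\[
I(\nu)\subset I\qquad\text{and}\qquad\nu(f_1)=\dots=\nu(f_l)>0 .
\]
Assume the first condition. Lemma~\ref{lm:center} gives $[\nu]=\sum_{i\in I}c_i[D_i]$ with $c_i=0$ for $i\notin I(\nu)$, and then $\nu(f_i)=b\,c_i/a_i$. So the second condition says that $[\nu]$ is a positive multiple of $w$, and it forces $I(\nu)=I$.

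(c) On $X\times\TP^{s-1}$, each $g_i$ is a unit times $y_i-f_i/f_1$. Therefore $Y$ has coefficient one in $\dv(g_2)\cdots\dv(g_s)$, and this cycle equals $[Y]$ by (a). Using (F2) on $U_I\times\TP^{s-1}$, we get
\[
\dv(f_1)\cdot[Y]=\dv(f_1)\cdot\dv(g_2)\cdots\dv(g_s)=\dv(f_1)\cdot\dv(f_2)\cdots\dv(f_s).
\]
For the second equality, intersect with $\dv(f_1)$ first and note that $g_i=f_i$ on its support. The last cycle is the pull-back of the zero-cycle $\alpha=(d_1D_1)\cdots(d_sD_s)$ on $U_I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The support.} Both sides of~\eqref{eq:support} are finite unions of rational polyhedral cones, so it is enough to test primitive lattice vectors $w$. If $w\in\cT X$, then Lemma~\ref{lm:Z}(a) provides some $\nu\in\cV_w$, and $w\in C_{I(\nu)}$ by Lemma~\ref{lm:center}. Conversely, let $w\in C_I$ for a cell $I$. By Carath\'eodory's theorem, we may shrink $I$ until it is independent and $w$ is in the relative interior of $C_I$. Lemmas~\ref{lm:Y}(a,b) and~\ref{lm:count}(a) show that $\cV_w\neq\emptyset$. Hence $w\in\cT X$ by Lemma~\ref{lm:Z}(a).

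\smallskip
\emph{The multiplicities.} Each cone in~\eqref{eq:mult} lies in $\cT X$ and has the regular point $w$ in its relative interior, so it is a neighborhood of $w$ in $\cT X$. The other $s$-dimensional cones $C_I$ miss a neighborhood of $w$. Both sides of~\eqref{eq:mult} are thus constant near $w$. After moving and rescaling $w$, we may assume that it is a primitive lattice vector, and that it avoids all cones of dimension less than $s$ in $\cF$ and among the $C_I$. Choose coordinates so that $w=e_1$ and $\cT X$ agrees with $\RR^s\times0$ near $w$. Every cell $I$ with $w\in C_I$ is now independent, and $C_I$ spans $\RR^s\times0$ and has $w$ in its relative interior.

Put $F=k(x_2,\dots,x_s)$. By Lemmas~\ref{lm:Z} and~\ref{lm:count}(b),
\begin{equation}\label{eq:sum}
m_w=\sum_{\nu\in\cV_w,\ \nu|_{F^*}=0}\nu(x_1)\,[k(\nu):F].
\end{equation}
Let $m_I$ be the sum of the terms with $I(\nu)=I$. By Lemma~\ref{lm:center}, only cells with $w\in C_I$ occur. We fix such a cell, say $I=\{1,\dots,s\}$, and show that $m_I=(D_1\cdots D_s)\ind(I)$.

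Since $[D_1],\dots,[D_s]$ lie in $\ZZ^s\times0$, we can take $\mu_1,\dots,\mu_s$ in $\ZZ^s\times 0$ as well. Let $M$ be the $s\times s$ matrix with rows $\mu_i$. Taking determinants in~\eqref{eq:dual} gives
\begin{equation}\label{eq:det}
|\det M|\,\ind(I)=d_1\cdots d_s .
\end{equation}
Every entry in the first column of $M$ equals $\langle\mu_i,w\rangle=b$. So the functions $y_i=x^{\mu_i-\mu_1}$ are monomials in $x_2,\dots,x_s$, and their exponent matrix has determinant $(\det M)/b$. It follows that $F$ has degree $|\det M|/b$ over $F'=k(y_2,\dots,y_s)$. In particular, a valuation is trivial on $F$ if and only if it is trivial on $F'$. Moreover, $\nu(f_1)=b\,\nu(x_1)$ for all $\nu\in\cV_w$. Lemmas~\ref{lm:Y} and~\ref{lm:count}(b) now yield
\[
d_1\cdots d_s\,(D_1\cdots D_s)=\sum_{\substack{\nu\in\cV_w,\ \nu|_{F^*}=0\\ I(\nu)=I}}\nu(f_1)\,[k(\nu):F']=b\cdot\frac{|\det M|}{b}\cdot m_I .
\]
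By~\eqref{eq:det}, we conclude that $m_I=(D_1\cdots D_s)\ind(I)$.
\end{proof}

\begin{example}
Let $k=\mathbb{C}$, let $q=x_1^2+x_2^2+1-2x_1x_2-2x_1-2x_2$, and let $X=\{x_3=q\}\subset\TP^3$. The coordinates $x_1,x_2$ embed $X$ in $\oX=\mathbb{P}^2$. The boundary consists of the three coordinate lines and the conic $q=0$, which is tangent to each of them. This pair is cnc but not snc. The lines give the vectors $e_1$, $e_2$ and $(-1,-1,-2)$, and the conic gives $e_3$. All six lattice indices equal one. So the three two-dimensional cones containing $e_3$ have multiplicity two, and the other three have multiplicity one. These numbers are the lattice lengths of the edges of the Newton polytope of $x_3-q$.

For $w=e_1+e_3$, the model $Y$ has equation $q=y\,x_1$. On it, $x_1$ vanishes to order two along $\{x_1=0,\ x_2=1\}$. This is the only valuation in the count, and it accounts both for the tangency and for the square in $\init_w(x_3-q)=-(x_2-1)^2$.
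\end{example}

\section{Tropical implicitization}\label{sec:impl}

In implicitization, we are given a map to a torus instead of a subvariety. The tropicalization of the image is obtained in~\cite[Theorem 3.1]{Cueto} by passing to the graph of the map and applying the push-forward formula of~\cite{ST}. The proof above covers this situation directly.

Let $X$ be any variety of dimension $s\geq1$ with a cnc pair $(\oX,\partial\oX)$. Let $\varphi\colon X\to\TP^r$ be a morphism that is generically finite of degree $\delta$ onto the closure $X'$ of its image. We regard $x_1,\dots,x_r$ as units on $X$ via $\varphi$, and define $[\nu]$, $C_I$ and $\ind(I)$ as before.

\begin{theorem}
The conclusions of Theorem~\ref{thm:main} hold for $\cT X'$, with $\delta\,m_w$ on the left-hand side of~\eqref{eq:mult}.
\end{theorem}

\begin{proof}
Lemmas~\ref{lm:center} and~\ref{lm:Y} do not use that $\varphi$ is an embedding, so they are unchanged. In Lemma~\ref{lm:Z}, let $Z$ be the closure of $X'$, and keep working with valuations of $k(X)$. The normalization $\pi\colon\widetilde Z\to Z$ of $Z$ in $k(X)$ is finite and surjective. It satisfies $\pi_*\dv(\pi^*g)=\delta\dv(g)$ for all $g\in k(Z)^*$, by~\cite[Proposition 1.4(b)]{Fulton}. So (F1) holds on $Z$ with $\delta\ord_V(g)$ in place of $\ord_V(g)$, and Lemma~\ref{lm:count} holds on $Z$ with $\delta\deg\alpha$ in place of $\deg\alpha$. The left-hand side of~\eqref{eq:sum} becomes $\delta\,m_w$, and the rest of the proof is the same.
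\end{proof}

\end{document}
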